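\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma^{\mathbb C}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bsig}{\boldsymbol\sigma}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bs}{\mathbf s}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
\bf\Large A short evaluation of the complex Selberg integral\\
and of Neretin's extensions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small Neretin evaluated a family of beta integrals over
$\C^m\times\C^{m+1}\times\dots\times\C^n$ that contains the
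Dotsenko--Fateev--Aomoto integral. We derive his formula from one
multidimensional substitution, whose Jacobian is found by looking at a single
point. The substitution gives a kernel with constant integral. Neretin's
integrand is a Selberg weight times a chain of such kernels, and the same kernel
evaluates the integral of the weight. We also find the exact domain of absolute
convergence.}

\section{Results of the note}

Selberg's formula (see \cite{FW}) states that
\begin{multline*}
\int_{[0,1]^n}\prod_{p=1}^n x_p^{\sigma-1}(1-x_p)^{\tau-1}
\prod_{p<q}|x_p-x_q|^{2\theta}\,dx\\
=n!\prod_{k=0}^{n-1}
\frac{\Gamma(\sigma+k\theta)\,\Gamma(\tau+k\theta)\,\Gamma((k+1)\theta)}
{\Gamma(\sigma+\tau+(n-1+k)\theta)\,\Gamma(\theta)}.
\end{multline*}
Dotsenko and Fateev \cite{DF} and Aomoto \cite{Aom} found its analogue over
$\C^n$. Neretin \cite{Ner} included that analogue in a family of integrals over
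arrays of complex numbers with rows of lengths $m,m+1,\dots,n$. Our purpose is
to give a simpler proof of his result.

\smallskip

{\bf 1.1. Notation.}
As in \cite{Ner}, exponents are pairs $\mathbf a=a|a'$ of complex numbers with
$a-a'\in\mathbb Z$, and
$$
z^{\mathbf a}=|z|^{a+a'}e^{i(a-a')\arg z},\qquad
\fl{\mathbf a}=\tfrac12\Re(a+a'),\qquad \one=1|1.
$$
The expression $z^{\mathbf a}$ is multiplicative in $z$, and
$$
|z^{\mathbf a}|=|z|^{2\fl{\mathbf a}},\qquad z^{\one}=|z|^2,\qquad
(-1)^{\mathbf a}=(-1)^{a-a'}.
$$
For a finite list $x$ of complex numbers put $\Delta(x)=\prod_{i<l}(x_i-x_l)$.
A product over $\alpha\ne\beta$ runs over ordered pairs. Integrals are taken
with respect to Lebesgue measure, and null sets are ignored.

\smallskip

{\bf 1.2. The Gamma function and the beta integral.}
Write $\mathbf a=(\lambda+\frac d2)|(\lambda-\frac d2)$ with $d\in\mathbb Z$,
so that $\fl{\mathbf a}=\Re\lambda$. The Gamma function of the complex field is
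\begin{equation}
\G(\mathbf a)=i^{a-a'}\frac{\Gamma(a)}{\Gamma(1-a')}
=i^{|d|}\frac{\Gamma(\lambda+|d|/2)}{\Gamma(1-\lambda+|d|/2)}.
\label{gamma}
\end{equation}
It has no poles for $\fl{\mathbf a}>0$ and no zeros for $\fl{\mathbf a}<1$.

The only integral that we take from the literature is the beta integral
\cite[Section II.3.7]{GGV},
\begin{equation}
\int_\C t^{\mathbf a-\one}(1-t)^{\mathbf b-\one}\,dt
=\pi\,\frac{\G(\mathbf a)\,\G(\mathbf b)}{\G(\mathbf a+\mathbf b)}.
\label{beta}
\end{equation}
It converges absolutely if and only if $\fl{\mathbf a}>0$, $\fl{\mathbf b}>0$
and $\fl{\mathbf a+\mathbf b}<1$.

\smallskip

{\bf 1.3. Statements.}
Let $1\le m\le n$. The variables are the rows
$z_j=(z_{j1},\dots,z_{jj})\in\C^j$, where $m\le j\le n$. The exponents are
$\bnu$, $\bsig_j$, $\btau_j$ ($m\le j\le n$) and $\bth_{j\alpha}$
($m\le j<n$, $1\le\alpha\le j$). Put
\begin{multline}
F=\prod_{j=m}^{n-1}\prod_{\alpha=1}^j
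z_{j\alpha}^{\bsig_j-\bsig_{j+1}-\bth_{j\alpha}}
(1-z_{j\alpha})^{\btau_j-\btau_{j+1}-\bth_{j\alpha}}
\cdot\prod_{p=1}^n z_{np}^{\bsig_n-\one}(1-z_{np})^{\btau_n-\one}\\
\times\prod_{\alpha\ne\beta}(z_{m\beta}-z_{m\alpha})^{\bnu-\frac12\one}
\cdot\prod_{j=m}^{n-1}
\frac{\prod_{\alpha,p}(z_{j\alpha}-z_{(j+1)p})^{\bth_{j\alpha}-\one}}
{\prod_{\alpha\ne\beta}(z_{j\alpha}-z_{j\beta})^{\bth_{j\alpha}-\one}}
\cdot|\Delta(z_n)|^2,
\label{F}
\end{multline}
and let $J_n^m$ be the integral of $F$ over $\C^m\times\dots\times\C^n$.

\begin{theorem}\label{main}
For any $\bnu$, the following conditions are necessary for the absolute
convergence of $J_n^m$: for $m\le j<n$ and $1\le\alpha\le j$,
\begin{equation}
\fl{\bsig_{j+1}}>0,\quad \fl{\btau_{j+1}}>0,\quad \fl{\bth_{j\alpha}}>0,\quad
\fl{\bsig_{j+1}+\btau_{j+1}+\textstyle\sum_\beta\bth_{j\beta}}<1,
\label{upper}
\end{equation}
and
\begin{equation}
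\fl{\bsig_m}>0,\qquad \fl{\btau_m}>0,\qquad
\fl{\bsig_m+\btau_m+2(m-1)\bnu}<1.
\label{lower}
\end{equation}
If $\fl{\bnu}>0$, they are also sufficient, and then
\begin{multline}
J_n^m=(-1)^{\frac{m(m-1)}2\bnu+\sum_{j,\alpha}\bth_{j\alpha}}
\prod_{j=m}^n\bigl(j!\,\pi^j\bigr)\cdot
\prod_{k=2}^m\frac{\G(k\bnu)}{\G(\bnu)}\\
\times\prod_{k=0}^{m-1}
\frac{\G(\bsig_m+k\bnu)\,\G(\btau_m+k\bnu)}{\G(\bsig_m+\btau_m+(m-1+k)\bnu)}
\cdot\prod_{j=m}^{n-1}
\frac{\G(\bsig_{j+1})\,\G(\btau_{j+1})\prod_\alpha\G(\bth_{j\alpha})}
{\G(\bsig_{j+1}+\btau_{j+1}+\sum_\alpha\bth_{j\alpha})}.
\label{value}
\end{multline}
\end{theorem}

This is Theorem 1.2 of \cite{Ner}. For $m=1$ the parameter $\bnu$ drops out,
and we get Theorem 1.1 of that paper with its exact domain of convergence.
For $m=n$ we get the Dotsenko--Fateev--Aomoto integral with three integer
parameters.

\begin{corollary}
Let $\fl{\bsig},\fl{\btau},\fl{\bnu}>0$ and $\fl{\bsig+\btau+2(n-1)\bnu}<1$.
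Then
\begin{multline}
\int_{\C^n}\prod_{p=1}^n z_p^{\bsig-\one}(1-z_p)^{\btau-\one}
\prod_{p<q}(z_p-z_q)^{2\bnu}\,dz\\
=n!\,\pi^n\prod_{k=2}^n\frac{\G(k\bnu)}{\G(\bnu)}
\prod_{k=0}^{n-1}
\frac{\G(\bsig+k\bnu)\,\G(\btau+k\bnu)}{\G(\bsig+\btau+(n-1+k)\bnu)}.
\label{dfa}
\end{multline}
\end{corollary}

The next statement covers the remaining values of $\bnu$. It is not used in the
proof of Theorem \ref{main}.

\begin{proposition}\label{rest}
Let $m\ge2$ and $\fl{\bnu}\le0$. Then $J_n^m$ converges absolutely if and only
if \eqref{upper} holds and
\begin{equation}
\begin{gathered}
\fl{m\bnu}>-1,\qquad \fl{\bsig_m+(m-1)\bnu}>0,\qquad
\fl{\btau_m+(m-1)\bnu}>0,\\
\fl{\bsig_m+\btau_m+(m-1)\bnu}<1.
\end{gathered}
\label{negative}
\end{equation}
Formula \eqref{value}, and with it \eqref{dfa}, remains valid there, the ratios
$\G(k\bnu)/\G(\bnu)$ being extended by continuity.
\end{proposition}

{\sc Remarks.} a) The symbols $\bth_{(m-1)\alpha}$ in the formula of \cite{Ner}
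must be read as $\bnu$. The convergence conditions there must be read as
including the positivity of $\fl{\bsig_m}$, $\fl{\btau_m}$ and
$\fl{\bth_{m\alpha}}$, since these inequalities are necessary. The further
condition $\fl{m\bnu}<1$ imposed there follows from \eqref{lower} when $m\ge2$
and $\fl{\bnu}>0$.

b) There is no sign in \eqref{dfa}, because the sign in \eqref{value} is
cancelled by the one in
$$
\prod_{p\ne q}(z_p-z_q)^{\bnu}
=(-1)^{\frac{n(n-1)}2\bnu}\prod_{p<q}(z_p-z_q)^{2\bnu}.
$$
The sign printed in Corollary 1.3 of the arXiv version of \cite{Ner} should
therefore be deleted.

\smallskip

{\bf 1.4. Earlier proofs.}
The only proof of Theorem \ref{main} for general $m$ and $n$ that we know is
Neretin's. It rests on two integral lemmas, each with its own substitution and
its own Cauchy determinant. The first lemma also needs a residue identity and a
second substitution. The case $m=1$ is settled first. A general array is then
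completed to a triangle, and the added rows are removed through a family of
auxiliary integrals.

Below, one lemma replaces both. It is normalized so that its value does not
depend on the points involved. The rest of the proof consists of two algebraic
identities, \eqref{chain} and \eqref{balance}, and Fubini's theorem. The
determinant formulas, the residue identity, the second substitution and the
auxiliary family all disappear, and the case $m=1$ needs no separate treatment.

The underlying ideas are not ours. The real version of Lemma \ref{kernel} is
due to Dixon \cite{Dix} and Anderson \cite{And}, and the substitution
\eqref{w} is Anderson's. Over $\C$ the lemma is a special case of an identity
of Baseilhac and Fateev \cite{BF}. Derkachov and Manashov
\cite[Section 6]{DM} prove that identity with integer parameters, by passing to
symmetric functions and Fourier integrals; see also Yao
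\cite[Appendix A]{Yao}. Reading an integrand on an array as a chain of kernels
is customary in the real case, see Borodin and Gorin \cite{BG}. The argument
for the Dirichlet integral is the classical one, also used in \cite{Ner}, and
we find the Jacobian by the textbook method of identifying factors.

The double integration in Subsection 2.4 is Anderson's. Fateev and Litvinov
\cite[(1.13)--(1.16)]{FL} applied it over $\C$, and Fu and Zhu \cite{FZ} over
all local fields of characteristic zero. Thus for $m=n$ our recursion is
theirs. In that case the gain is confined to the proof of the lemma, which here
requires no determinant formula, no Fourier transform and no conditionally
convergent integral.

\section{Evaluation of the integrals}

{\bf 2.1. The Dirichlet integral.}
Call a list of exponents $\bs=(\bs_0,\dots,\bs_k)$, $k\ge1$, {\it admissible}
if all $\fl{\bs_i}>0$ and $\fl{\bs_0+\dots+\bs_k}<1$. For such a list the number
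$$
B(\bs)=\pi^k\,\frac{\G(\bs_0)\cdots\G(\bs_k)}{\G(\bs_0+\dots+\bs_k)}
$$
is finite and nonzero. We claim that
\begin{equation}
\int_{\C^k}\prod_{i=0}^k w_i^{\bs_i-\one}\,dw_1\dots dw_k=B(\bs),
\qquad w_0:=1-w_1-\dots-w_k,
\label{dirichlet}
\end{equation}
with absolute convergence exactly when $\bs$ is admissible.

For $k=1$ this is \eqref{beta}. For $k>1$ fix $w_2,\dots,w_k$, and put
$w_1=ct$, where $c=1-w_2-\dots-w_k$. Then
$$
w_0^{\bs_0-\one}w_1^{\bs_1-\one}\,dw_1
=c^{\bs_0+\bs_1-\one}\,(1-t)^{\bs_0-\one}t^{\bs_1-\one}\,dt.
$$
So the integral splits into the product of the integrals for $(\bs_0,\bs_1)$
and $(\bs_0+\bs_1,\bs_2,\dots,\bs_k)$, and so does the integral of the absolute
value. Both lists are admissible if and only if $\bs$ is. The claim follows by
induction.

\smallskip

{\bf 2.2. The main lemma.}
Let $x=(x_0,\dots,x_k)$ be distinct points of $\C$, called {\it nodes}. For
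$u\in\C^k$ put
\begin{equation}
w_i=\frac{\prod_{p=1}^k(x_i-u_p)}{\prod_{l\ne i}(x_i-x_l)},\qquad
K_{\bs}(x;u)=\prod_{i=0}^k w_i^{\bs_i-\one}\cdot
\frac{|\Delta(u)|^2}{|\Delta(x)|^2}.
\label{w}
\end{equation}

\begin{lemma}\label{kernel}
The integral $\int_{\C^k}|K_{\bs}(x;u)|\,du$ is positive and independent of
$x$. It is finite if and only if $\bs$ is admissible, and in that case
$$
\int_{\C^k}K_{\bs}(x;u)\,du=k!\,B(\bs).
$$
\end{lemma}

{\sc Proof.} Lagrange's interpolation formula reads
$$
\prod_{p=1}^k(t-u_p)=\sum_{i=0}^k w_i\prod_{l\ne i}(t-x_l).
$$
The products on the right form a basis of the polynomials of degree at most
$k$. A combination of them is monic of degree $k$ exactly when $\sum w_i=1$.
Hence $w_0=1-w_1-\dots-w_k$, and the map $u\mapsto(w_1,\dots,w_k)$ covers
almost every point of $\C^k$ exactly $k!$ times.

Each $w_i$ is symmetric in $u$ and has degree one in each $u_p$. So the Jacobian
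$\det(\partial w_i/\partial u_p)_{1\le i,p\le k}$ is a skew-symmetric
polynomial of degree less than $k$ in each $u_p$. It is therefore a constant
multiple of $\Delta(u)$. At the point $u=(x_1,\dots,x_k)$ the matrix is
diagonal, with entries $1/(x_0-x_i)$. Since
$\Delta(x)=\Delta(x_1,\dots,x_k)\prod_{i\ge1}(x_0-x_i)$, the Jacobian equals
$\Delta(u)/\Delta(x)$.

Thus $K_{\bs}(x;u)\,du$ is the pullback of the measure in \eqref{dirichlet}
under a $k!$-fold covering, and all the assertions follow. \hfill$\square$

\smallskip

{\bf 2.3. Reduction to one row.}
We write out the kernel for the nodes $(0,1,z)$, where
$z=(z_1,\dots,z_{k-1})$, and for
$\bs=(\bsig,\btau,\bth_1,\dots,\bth_{k-1})$. The numbers $w_i$ attached to
$0$, $1$ and $z_\alpha$ are, respectively,
$$
\frac{\prod_p u_p}{\prod_\alpha z_\alpha},\qquad
\frac{\prod_p(1-u_p)}{\prod_\alpha(1-z_\alpha)},\qquad
-\frac{\prod_p(z_\alpha-u_p)}
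{z_\alpha(1-z_\alpha)\prod_{\beta\ne\alpha}(z_\alpha-z_\beta)}.
$$
Also $|\Delta(0,1,z)|=|\Delta(z)|\prod_\alpha|z_\alpha(1-z_\alpha)|$. Therefore
\begin{multline}
K_{\bs}(0,1,z;u)=(-1)^{\sum\bth_\alpha}\,
\frac{\prod_p u_p^{\bsig-\one}(1-u_p)^{\btau-\one}}
{\prod_\alpha z_\alpha^{\bsig+\bth_\alpha-\one}
(1-z_\alpha)^{\btau+\bth_\alpha-\one}}\\
\times\frac{\prod_{\alpha,p}(z_\alpha-u_p)^{\bth_\alpha-\one}}
{\prod_{\alpha\ne\beta}(z_\alpha-z_\beta)^{\bth_\alpha-\one}}
\cdot\frac{|\Delta(u)|^2}{|\Delta(z)|^2}.
\label{up}
\end{multline}

Define the Selberg weight and its integral by
$$
W_m(\bsig,\btau;u)=\prod_{p=1}^m u_p^{\bsig-\one}(1-u_p)^{\btau-\one}
\prod_{p\ne q}(u_p-u_q)^{\bnu},\qquad
S_m(\bsig,\btau)=\int_{\C^m}W_m\,du.
$$
Put $\bs(j)=(\bsig_{j+1},\btau_{j+1},\bth_{j1},\dots,\bth_{jj})$. Then
\begin{equation}
F=(-1)^{\sum\bth_{j\alpha}}\;W_m(\bsig_m,\btau_m;z_m)
\prod_{j=m}^{n-1}K_{\bs(j)}(0,1,z_j;z_{j+1}).
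\label{chain}
\end{equation}
Indeed, for $j<n$ the variable $z_{j\alpha}$ receives the exponent
$\one-\bsig_{j+1}-\bth_{j\alpha}$ from the kernel with index $j$, and the
exponent $\bsig_j-\one$ from the preceding factor. The same holds for
$1-z_{j\alpha}$ with $\btau$ in place of $\bsig$. The ratios of $|\Delta|^2$
telescope to $|\Delta(z_n)|^2/|\Delta(z_m)|^2$, and the last denominator changes
the exponent $\bnu$ in $W_m$ into $\bnu-\frac12\one$. The other factors already
appear in \eqref{F}.

Integrate \eqref{chain} successively over $z_n,z_{n-1},\dots,z_{m+1}$, first in
absolute value. By Lemma \ref{kernel}, each step contributes a constant. So
$J_n^m$ converges absolutely if and only if $S_m(\bsig_m,\btau_m)$ does and all
the lists $\bs(j)$ are admissible. The latter condition is \eqref{upper}. In
the convergent case,
\begin{equation}
J_n^m=(-1)^{\sum\bth_{j\alpha}}\,S_m(\bsig_m,\btau_m)
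\prod_{j=m}^{n-1}(j+1)!\,B(\bs(j)).
\label{reduction}
\end{equation}

\smallskip

{\bf 2.4. The Selberg weight. End of the proof of Theorem \ref{main}.}
Write $\bsig=\bsig_m$ and $\btau=\btau_m$. For generic fixed $u_2,\dots,u_m$,
the function $|W_m|$ of $u_1$ is comparable near $0$, $1$ and $\infty$ with
$$
|u_1|^{2\fl{\bsig}-2},\qquad |1-u_1|^{2\fl{\btau}-2},\qquad
|u_1|^{2\fl{\bsig+\btau+2(m-1)\bnu}-4},
$$
respectively. So \eqref{lower} is necessary.

Now assume \eqref{lower} and $\fl{\bnu}>0$. We prove the convergence of $S_m$
and find its value by induction on $m$. The case $m=1$ is \eqref{beta}. For
$m\ge2$ consider the lists
$$
\mathbf r=(\underbrace{\bnu,\dots,\bnu}_{m}),\qquad
\bs=(\bsig,\btau,\underbrace{\bnu,\dots,\bnu}_{m-1}).
$$
Both are admissible, by \eqref{lower} and the inequality $m\le2(m-1)$. For
$u\in\C^m$ and $z\in\C^{m-1}$ we have
\begin{equation}
W_m(\bsig,\btau;u)\,K_{\mathbf r}(u;z)
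=(-1)^{(m-1)\bnu}\,W_{m-1}(\bsig+\bnu,\btau+\bnu;z)\,K_{\bs}(0,1,z;u),
\label{balance}
\end{equation}
because both sides are equal to
$$
\prod_p u_p^{\bsig-\one}(1-u_p)^{\btau-\one}\cdot
\prod_{\alpha,p}(z_\alpha-u_p)^{\bnu-\one}\cdot|\Delta(u)|^2\,|\Delta(z)|^2.
$$
To see this, use \eqref{w} on the left and \eqref{up} on the right, together
with the identity $\prod_{p\ne q}(u_p-u_q)^{\one}=|\Delta(u)|^4$ and its
analogue for $z$. Replacing $u_p-z_\alpha$ by $z_\alpha-u_p$ costs no sign,
since the number $m(m-1)$ of these factors is even.

The triple $(m-1,\bsig+\bnu,\btau+\bnu)$ again satisfies \eqref{lower}. By
Lemma \ref{kernel} and the inductive hypothesis, the right side of
\eqref{balance} is absolutely integrable in $(z,u)$. Hence so is the left side,
and by the same lemma so is $W_m$. Integrating the left side first in $z$ and
the right side first in $u$, we get
$$
(m-1)!\,B(\mathbf r)\,S_m(\bsig,\btau)
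=(-1)^{(m-1)\bnu}\,m!\,B(\bs)\,S_{m-1}(\bsig+\bnu,\btau+\bnu).
$$
Since $B(\mathbf r)\ne0$, this says that
$$
S_m(\bsig,\btau)=(-1)^{(m-1)\bnu}\,m\pi\,
\frac{\G(m\bnu)}{\G(\bnu)}\,
\frac{\G(\bsig)\,\G(\btau)}{\G(\bsig+\btau+(m-1)\bnu)}\,
S_{m-1}(\bsig+\bnu,\btau+\bnu).
$$
Therefore
\begin{equation}
S_m(\bsig,\btau)=(-1)^{\frac{m(m-1)}2\bnu}\,m!\,\pi^m
\prod_{k=2}^m\frac{\G(k\bnu)}{\G(\bnu)}
\prod_{k=0}^{m-1}
\frac{\G(\bsig+k\bnu)\,\G(\btau+k\bnu)}{\G(\bsig+\btau+(m-1+k)\bnu)}.
\label{S}
\end{equation}
Together with \eqref{reduction} this gives \eqref{value}. Theorem \ref{main} is
proved. \hfill$\square$

\smallskip

{\bf 2.5. Proof of Proposition \ref{rest}.}
Subsection 2.3 made no assumption on $\bnu$, so it is enough to treat $S_m$.
Put $(s,t,v)=(\fl{\bsig},\fl{\btau},\fl{\bnu})$.

{\it Necessity.} A positive homogeneous function of degree $2N(e-1)$ on $\C^N$
can be integrable over a polydisc centred at $0$ only if $e>0$. It can be
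integrable over a region $\{\min_p|u_p|>R\}$ only if $e<0$. Both facts follow
by scaling. When all the $u_p$ are near $0$, near $1$, or near $\infty$, the
function $|W_m|$ is comparable with such a function, with $N=m$ and,
respectively,
$$
e=s+(m-1)v,\qquad e=t+(m-1)v,\qquad e=s+t+(m-1)v-1.
$$
When $u_2,\dots,u_m$ are near a fixed point $u_1\ne0,1$, the same is true with
$N=m-1$ and $e=mv+1$. This gives \eqref{negative}.

{\it Sufficiency.} Let $D\subset\mathbb R^3$ be the open convex set of points
$(s,t,v)$ satisfying both \eqref{lower} and \eqref{negative}. For $v\le0$ it is
described by \eqref{negative} alone, and for $v>0$ by \eqref{lower} alone.

Fix the integer parts $d$ of $\bsig,\btau,\bnu$. The right side of \eqref{S} is
then holomorphic in the tube over $D$. Indeed, the arguments in the numerator
of the last product have $\fl{\,\cdot\,}>0$, and the arguments in all the
denominators have $\fl{\,\cdot\,}<1$. Write $\bnu$ as in \eqref{gamma} and put
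$\eta=\lambda+|d|/2$. For $k\le m$ we have $\Re k\eta>-1$. So the only possible
pole of $\G(k\bnu)$ is a simple one at $\eta=0$, and the zero of $1/\G(\bnu)$
cancels it.

We use Landau's theorem: if $\mu$ is a positive measure, $V$ is a real
function, and $L(y)=\int e^{yV}d\mu$ is finite near $y=0$, then $L$ cannot be
continued analytically to the point $y_+=\sup\{y:L(y)<\infty\}$ when that point
is finite. (See \cite[Chapter II, Theorem 5b]{Wid}; the part of the integral
with $V<0$ is holomorphic for $\Re y>0$.)

Take $p_1\in D$, and choose $p_0\in D$ with $v>0$. At the point
$(1-y)p_0+yp_1$, the integral of $|W_m|$ has the form $L(y)$. Near $y=0$ it is
given by \eqref{S} with the real exponents $s|s$, $t|t$, $v|v$, and that
expression is analytic on $[0,1]$. Hence $y_+>1$, and $S_m$ converges
absolutely over all of $D$.

Locally in the parameters, $|W_m|$ is bounded by the sum of its values at the
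vertices of a small cube in $D$. So $S_m$ is holomorphic in the tube over $D$,
and \eqref{S} holds there by the identity theorem. \hfill$\square$

\begin{thebibliography}{GGV}

\bibitem[An]{And} G.~W. Anderson, {\it A short proof of Selberg's generalized
beta formula}, Forum Math. 3 (1991), 415--417.

\bibitem[Ao]{Aom} K. Aomoto, {\it On the complex Selberg integral}, Quart. J.
Math. Oxford (2) 38 (1987), 385--399.

\bibitem[BF]{BF} P. Baseilhac, V.~A. Fateev, {\it Expectation values of local
fields for a two-parameter family of integrable models and related perturbed
conformal field theories}, Nuclear Phys. B 532 (1998), 567--587.

\bibitem[BG]{BG} A. Borodin, V. Gorin, {\it General beta Jacobi corners process
and the Gaussian Free Field}, arXiv:1305.3627.

\bibitem[DM]{DM} S.~E. Derkachov, A.~N. Manashov, {\it On complex
Gamma-function integrals}, SIGMA 16 (2020), 003.

\bibitem[Di]{Dix} A.~L. Dixon, {\it Generalizations of Legendre's formula
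$KE'-(K-E)K'=\frac12\pi$}, Proc. London Math. Soc. (2) 3 (1905), 206--224.

\bibitem[DF]{DF} V.~S. Dotsenko, V.~A. Fateev, {\it Four-point correlation
functions and the operator algebra in 2D conformal invariant theories with
central charge $c\le1$}, Nuclear Phys. B 251 (1985), 691--734.

\bibitem[FL]{FL} V.~A. Fateev, A.~V. Litvinov, {\it Multipoint correlation
functions in Liouville field theory and minimal Liouville gravity},
arXiv:0707.1664.

\bibitem[FW]{FW} P.~J. Forrester, S.~O. Warnaar, {\it The importance of the
Selberg integral}, Bull. Amer. Math. Soc. 45 (2008), 489--534.

\bibitem[FZ]{FZ} Z. Fu, Y. Zhu, {\it Selberg integral over local fields},
arXiv:1810.01694.

\bibitem[GGV]{GGV} I.~M. Gelfand, M.~I. Graev, N.~Ya. Vilenkin,
{\it Generalized functions, Vol. 5}, Academic Press, 1966.

\bibitem[Ne]{Ner} Yu.~A. Neretin, {\it On the Dotsenko--Fateev complex twin of
the Selberg integral and its extensions}, arXiv:2212.09112.

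\bibitem[Wi]{Wid} D.~V. Widder, {\it The Laplace transform}, Princeton
University Press, 1941.

\bibitem[Ya]{Yao} Y.-A. Yao, {\it Compactified imaginary Toda theory},
arXiv:2605.25494.

\end{thebibliography}

\end{document}
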